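\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{On the linear theorems of Olson and Kemperman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a division ring, $K$ a central subfield, and $A,B$ nonzero
finite-dimensional $K$-subspaces of $L$. Eliahou and Lecouvey showed that the
span of $AB$ contains a nonzero left or right vector space $S$ over an
intermediate division ring $H$, with
$\dim_K S+\dim_K H\geq\dim_K A+\dim_K B$. We give a short proof, in which
$(S,H)$ is simply a largest pair of subspaces whose product lies in that span.
The same idea proves their linear version of Kemperman's theorem in a few
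lines. As a consequence, their bounds for triple products and powers hold
without commutativity or separability.
\end{abstract}

\section{Introduction}

For two finite subsets $A,B$ of a group, the product set
\begin{equation*}
AB=\{ab\mid a\in A,\ b\in B\}
\end{equation*}
can have fewer than $|A|+|B|-1$ elements, as happens when $A=B$ is a nontrivial
subgroup. A theorem of Olson \cite{Ols} says that a subgroup is always
responsible.

\begin{theorem}[Olson]
\label{olson} If $A,B$ are nonempty finite subsets of a group $G$, then $AB$
contains a nonempty set $S$ such that
\begin{equation*}
|S|\geq |A|+|B|-|H|
\end{equation*}
for some finite subgroup $H$ of $G$ with $SH=S$ or $HS=S$.
\end{theorem}

Eliahou and Lecouvey \cite[Theorem 6.2]{EL} carried this result over to vector
spaces. Below, $\langle AB\rangle$ stands for the $K$-linear span of $AB$.

\begin{theorem}[Eliahou and Lecouvey]
\label{main} Let $K$ be a subfield of the center of a division ring $L$. For
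any nonzero finite-dimensional $K$-subspaces $A,B$ of $L$, one can find a
nonzero $K$-subspace $S\subset\langle AB\rangle$ and a division subring $H$ of
$L$ with the following properties:
\begin{enumerate}
\item[(1)] $H$ contains $K$, and $\dim_K H$ is finite;
\item[(2)] $\dim_K S\geq\dim_K A+\dim_K B-\dim_K H$;
\item[(3)] $SH=S$ or $HS=S$.
\end{enumerate}
\end{theorem}

The conditions $S\neq\{0\}$ and $\dim_K H<\infty$ are implicit in \cite{EL}. We
spell them out because the applications depend on them.

Our purpose is to give a simpler proof of Theorem~\ref{main}. Among all pairs
of nonzero subspaces whose product, \emph{in one order or the other}, lies in
$\langle AB\rangle$, take one with the largest total dimension, and then with
the largest first member. We show that, up to translation, this pair is already
the required $(S,H)$. The proof comes down to one chain of inequalities, and
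the only result it quotes is Grassmann's formula for the dimension of a sum of
two subspaces.

Section~\ref{earlier} describes the original proof and the sources of ours, and
Section~\ref{setting} fixes the notation. Theorem~\ref{main} is proved in
Section~\ref{sec-olson}. Section~\ref{sec-kem} treats the other principal
result of \cite{EL}, the linear version of Kemperman's theorem. In
Section~\ref{sec-powers} we deduce that the bounds of \cite{EL} on triple
products and powers hold in every division ring, as its authors expected.

\section{Earlier work}\label{earlier}

\subsection{The Kemperman transform}

The only proof of Theorem~\ref{main} that we know of in the literature is the
original one, which is modelled on \cite{Ols}. An extension to algebras, based
on the same tool, is given in \cite[Section 4.2]{BL}. That tool is a transform
of pairs due to Kemperman \cite{Kem} and linearized in \cite{EL}. Writing
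$X_*=X\setminus\{0\}$, the proof in \cite{EL} has three stages.

\begin{enumerate}
\item A pair $(E,F)$ is transformed by an element of the set
$D=E_*^{-1}E\cap FF_*^{-1}$, a restriction which keeps both spaces nonzero. A
discussion of two cases shows that the pair can be improved unless $ED=E$ and
$DF=F$.
\item This step is iterated, and the process is shown to stop.
\item The final pair, with $\dim_K E\geq\dim_K F$ say, is examined in two more
cases. If $FF_*^{-1}\not\subset E_*^{-1}E$, one finds two independent
translates of $E$ in $\langle EF\rangle$. Otherwise one proves that $D$ is a
subspace, then that it is a division ring, and then that a conjugate of $D$
stabilizes $\langle EF\rangle$.
\end{enumerate}

We keep the transform, together with the lexicographic order used in \cite{EL}
to stop the iteration. The set $D$, the iteration, both divisions into cases
and the whole third stage turn out to be unnecessary.

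\subsection{Extremal pairs}

The argument closest to ours is that of DeVos \cite{DV}. He proves that
$|AB|\geq\min\{m,\,|A|+|B|-1\}$ in any group, where $m$ is the least order of a
nontrivial finite subgroup, by applying Kemperman's transform to a
counterexample with $|AB|$ minimum, then $|A|+|B|$ maximum, then $|A|$ minimum.
We borrow the idea of an extremal choice which also orders the two factors by
size. The principle that a smallest extremal set containing $1$ should be a
subgroup comes from Hamidoune's theory of atoms \cite{Ham}; for its linear
forms, see \cite{Lec,BSZ}.

What we add is that an extremal pair is itself the pair $(S,H)$ of
Theorem~\ref{main}, because its transforms by elements of $H$ can never
degenerate. This is the content of the chain (\ref{chain}) below.

\section{The linear setting}\label{setting}

In all that follows, $K$ and $L$ are as in Theorem~\ref{main}. A
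\emph{subspace} is a finite-dimensional $K$-subspace of $L$, and $\dim$ means
$\dim_K$. Multiplication by a nonzero element of $L$, on either side, preserves
dimension.

Given subspaces $X,Y$ and a nonzero $x\in L$, the two \emph{Kemperman
transforms} of $(X,Y)$ by $x$ are
\begin{equation*}
(X',Y')=(X+Xx,\ Y\cap x^{-1}Y),\qquad
(X'',Y'')=(X\cap Xx^{-1},\ Y+xY).
\end{equation*}
Both $X'Y'$ and $X''Y''$ lie in $\langle XY\rangle$, since $xY'\subset Y$ and
$X''x\subset X$. Put $p=\dim X'-\dim X$ and $q=\dim Y''-\dim Y$. Grassmann's
formula, applied to $X''x=Xx\cap X$ and to $xY'=xY\cap Y$, shows that the two
transforms have dimensions
\begin{equation}
(\dim X+p,\ \dim Y-q)\qquad\text{and}\qquad(\dim X-p,\ \dim Y+q).
\label{dims}
\end{equation}
Note that $p=0$ means $Xx=X$, and $q=0$ means $xY=Y$.

In a family of pairs of subspaces, we call $(X,Y)$ \emph{extremal} if
$\dim X+\dim Y$ is maximum and, subject to this, $\dim X$ is maximum.

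\section{The linear theorem of Olson}\label{sec-olson}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=\langle AB\rangle$, and let $\mathcal{F}$ be the family of all pairs
$(X,Y)$ of nonzero subspaces with $XY\subset V$ or $YX\subset V$. It contains
$(A,B)$, and the spaces in it have dimension at most $\dim V$. So it has an
extremal pair $(S,H)$, and this pair satisfies assertion (2) of the theorem.
Since $(H,S)\in\mathcal{F}$ too, we have $\dim H\leq\dim S$.

Reversing the multiplication of $L$ while keeping $V$ fixed changes neither
$\mathcal{F}$ nor the conclusion, so we may assume $SH\subset V$. Replacing
$(S,H)$ by $(Sh,h^{-1}H)$ for a nonzero $h\in H$, we may also assume $1\in H$.
Then $S\subset V$.

Transform $(S,H)$ by any nonzero $x\in H$. As $1\in H'=H\cap x^{-1}H$, the pair
$(S',H')$ belongs to $\mathcal{F}$. By (\ref{dims}), extremality and
$H'\neq\{0\}$ give
\begin{equation}
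p\ \leq\ q\ <\ \dim H\ \leq\ \dim S.  \label{chain}
\end{equation}
Hence $\dim S''=\dim S-p>0$, so $(S'',H'')$ also belongs to $\mathcal{F}$, and
extremality gives $q\leq p$. Thus $p=q$. Now $(S',H')$ has the same total
dimension as $(S,H)$, so the maximality of $\dim S$ forces $p=q=0$. That is,
\begin{equation*}
Sx=S\quad\text{and}\quad xH=H\qquad\text{for every nonzero }x\in H.
\end{equation*}
The first equality gives $SH=S$. The second shows that the subspace $H$, which
contains $1$, is closed under products and inverses. So $H$ is a division ring
containing $K$.
\end{proof}

\bigskip

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[$(i)$] The proof describes, for any nonzero subspace $V$, the maximum of
$\dim X+\dim Y$ over all nonzero $X,Y$ with $XY\subset V$. It is attained when
one factor is a division ring and the other is a vector space over it.

\item[$(ii)$] With nonempty finite sets, unions and cardinalities in place of
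nonzero subspaces, sums and dimensions, the same lines prove
Theorem~\ref{olson}.
\end{enumerate}

\section{The linear theorem of Kemperman}\label{sec-kem}

Kemperman \cite{Kem} proved that $|AB|\geq|A|+|B|-1$ whenever some element of
$AB$ is a product $ab$ in only one way. The proof of the linear version in
\cite[Section 7]{EL} carries three direct sum decompositions through each
transform. We avoid this by starting with the following statement, which in
\cite[Corollary 4.2]{EL2} is obtained as a consequence of that version.

\begin{proposition}
\label{avoid} Let $W$ be a subspace with $1\notin W$. If $X,Y$ are subspaces of
$W$ with $XY\subset W$, then $\dim X+\dim Y\leq\dim W$.
\end{proposition}

\begin{proof}
We may take $(X,Y)$ extremal in the family of all such pairs, zero subspaces
being allowed. It suffices to show that $X\cap Y=\{0\}$. Suppose that
$x\in X\cap Y$ is nonzero. Then $Xx$ and $xY$ lie in $XY\subset W$, so both
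transforms of $(X,Y)$ by $x$ belong to the family. By (\ref{dims}), extremality
gives $p=q$, and then $p=0$. Thus $x\in X=Xx$, whence $1\in X\subset W$, a
contradiction.
\end{proof}

\bigskip

We recover \cite[Theorem 7.1]{EL} at once.

\begin{theorem}[Eliahou and Lecouvey]
Let $A=K\oplus\overline{A}$ and $B=K\oplus\overline{B}$ be subspaces, and
suppose that
$W=\overline{A}+\overline{B}+\langle\overline{A}\,\overline{B}\rangle$ meets
$K$ only in $0$. Then
\begin{equation*}
\dim\langle AB\rangle\geq\dim A+\dim B-1.
\end{equation*}
\end{theorem}

\begin{proof}
We have $\langle AB\rangle=K\oplus W$, and Proposition~\ref{avoid} gives
$\dim W\geq\dim\overline{A}+\dim\overline{B}=\dim A+\dim B-2$.
\end{proof}

\section{Triple products and powers}\label{sec-powers}

The two results of this section are Theorems 8.2 and 9.2 of \cite{EL}. There
they are derived from the linear Kneser theorem of Hou, Leung and Xiang
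\cite{HLX}, so $L$ is assumed commutative, with all its algebraic elements
separable over $K$. Separability can be dropped thanks to \cite{BSZ}.
Proposition~\ref{avoid} removes both hypotheses, and no form of Kneser's
theorem is needed.

\begin{theorem}
\label{ABC} If $A,B,C$ are nonzero subspaces and $1\in C$, then
\begin{equation*}
\langle ABC\rangle=\langle AB\rangle\quad\text{or}\quad
\dim\langle ABC\rangle\geq\dim A+\dim B.
\end{equation*}
\end{theorem}

\begin{proof}
Suppose that the inclusion $\langle AB\rangle\subset\langle ABC\rangle$ is
strict, and pick $a\in A$ and $y\in BC$ with $ay\notin\langle AB\rangle$. Let
$U$ be a hyperplane of $\langle ABC\rangle$ which contains $\langle AB\rangle$
but not $ay$. Then $A_0=\{u\in A\mid uy\in U\}$ is a hyperplane of $A$. Set
\begin{equation*}
X=a^{-1}A_0,\qquad Y=By^{-1},\qquad W=a^{-1}Uy^{-1}.
\end{equation*}
Since $U$ contains $A_0y$, $aB$ and $A_0B$ but not $ay$, the space $W$ contains
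$X$, $Y$ and $XY$ but not $1$. Proposition~\ref{avoid} now reads
$(\dim A-1)+\dim B\leq\dim\langle ABC\rangle-1$.
\end{proof}

\begin{corollary}
If $B$ is a subspace containing $1$, then for every $n\geq1$,
\begin{equation*}
\langle B^{n+1}\rangle=\langle B^{n}\rangle\quad\text{or}\quad
\dim\langle B^{n+1}\rangle\geq\dim\langle B^{n-1}\rangle+\dim B.
\end{equation*}
\end{corollary}

\begin{proof}
Take $A=\langle B^{n-1}\rangle$ and $C=B$ in Theorem~\ref{ABC}, where
$B^0=\{1\}$.
\end{proof}

\end{document}
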